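\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ADV}{\mathrm{ADV}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\prev}{\mathrm{prev}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The $k$-Server Problem on Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-server problem on a weighted digraph, the cost of moving a server from $x$ to $y$ may differ from the cost of moving it back. Already for two servers, the competitive ratio must depend on the number of vertices $n$. Symmetrizing the distances gives ratio $O(kn)$ deterministically, and $O(n\log^2k)$ with randomization.

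We show that the randomized competitive ratio is $\Theta(n)$ for every $2\le k\le n-1$. The upper bound is $n-1$. It is achieved by a memoryless algorithm, even against adaptive online adversaries. Deterministically we obtain ratio $O(n\log n\cdot\log\log n)$. The same method gives a deterministic $24(n-1)$-competitive algorithm for the hard $k$-taxi problem on every $n$-point metric, which is the optimal order for a bound in terms of $n$ alone.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
The $k$-server problem of Manasse, McGeoch, and Sleator \cite{MMS90} is a basic model of online computation. There are $k$ servers located at points of a space, requests to points arrive one at a time, and a server must reach each requested point before the next request is revealed. The goal is to be competitive with a solution that knows all the requests in advance.

When distances are symmetric, the competitive ratio is governed by $k$. The deterministic ratio is at least $k$ \cite{MMS90}, and the work function algorithm achieves $2k-1$ \cite{KP95}. With randomization there is a worst-case lower bound of $\Omega(\log^2k)$ \cite{BCR23}, and a matching upper bound was recently announced \cite{OAI26}.

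\emph{Digraphs} behave very differently. A move that is cheap to make can be expensive to undo, and so a single wrong choice of server can be costly. Chrobak, Karloff, Payne, and Vishwanathan \cite{CKPV91} showed that with asymmetric distances there is no constant-competitive algorithm even for two servers. The question is thus how the ratio grows with the number of vertices.

\begin{definition}[$k$-Server on a Digraph]
Let $G$ be a strongly connected digraph with positive edge weights, vertex set $V$ of size $n\ge2$, and shortest path distance $d$. Moving a server from $x$ to $y$ costs $d(x,y)$. In round $t$ a vertex $r_t$ is requested, and a server must be brought to it. An online algorithm is \emph{$\alpha$-competitive} if $\E[\ALG]\le\alpha\cdot\E[\ADV]+\beta$, where $\ALG$ and $\ADV$ are the costs of the algorithm and of the adversary, and $\beta$ does not depend on the requests.\footnote{An \emph{oblivious} adversary fixes the requests in advance and serves them optimally. An \emph{adaptive online} adversary chooses each request knowing the past moves of the algorithm, and serves it immediately \cite{BBKTW94}. The latter is at least as strong. An algorithm is \emph{memoryless} if its move depends only on its current configuration, the current request, and fresh randomness.}
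\end{definition}

The best general upper bounds that we know of come from symmetrization. Reversing a cycle increases its length by a factor of at most $n-1$. Hence, running an $\alpha$-competitive algorithm on the metric $d(x,y)+d(y,x)$ gives ratio $\alpha\cdot n$ on the digraph. This yields $O(kn)$ deterministically and against adaptive online adversaries, and $O(n\log^2k)$ against oblivious adversaries. The deterministic bound is quadratic when $k=\Theta(n)$. Similarly, for task systems on $n$ states, which include the case $k=n-1$, Borodin, Linial, and Saks \cite{BLS92} obtained ratio $2n-1$ with symmetry and $O(n^2)$ without it. Tetali \cite{Tet99} extended the random walk algorithms of \cite{CDRS93} to a restricted class of asymmetric costs.

Symmetrization pays once for having many servers, and then again for the asymmetry. Our main result is that only the second payment is necessary.

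\begin{theorem}[Main]\label{thm:main}
For every $n$-vertex digraph and every $k$, there is a memoryless randomized $k$-server algorithm that is $(n-1)$-competitive against adaptive online adversaries.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
For every $n$ and every $2\le k\le n-1$, there is an $n$-vertex digraph on which every randomized $k$-server algorithm has competitive ratio at least $\frac{n-3}{13}$, even against oblivious adversaries.
\end{theorem}

These two theorems determine the randomized ratio up to a constant factor, for all nontrivial $k$ and both types of adversary. As a bound in terms of $n$, the value $n-1$ in Theorem~\ref{thm:main} is exact: the lower bound of $k$ holds against adaptive online adversaries \cite{MMS90,RS94}, and we may take $k=n-1$. Without randomization we come within a factor of $O(\log n\cdot\log\log n)$ of the lower bound. This improves on symmetrization whenever $k\gg\log n\cdot\log\log n$.

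\begin{theorem}[Deterministic]\label{thm:det}
For every $n$-vertex digraph and every $k$, there is a deterministic $O(n\log n\cdot\log\log n)$-competitive $k$-server algorithm.
\end{theorem}

\subsection{The $k$-Taxi Problem}
Our method also applies to the (hard) $k$-taxi problem, introduced in \cite{FRR90}. Here the distances are symmetric, but the requests are directed.

\begin{definition}[$k$-Taxi]
Let $(V,d)$ be an $n$-point metric. A request is a pair $(r_t,r'_t)$. A server must be brought to $r_t$, and is then carried to $r'_t$ for free. Only the movement without a passenger is charged.
\end{definition}

Coester, Huang, and Poon \cite{CHP26} recently obtained the first ratios depending only on $k$, namely $81^{k-1}$ deterministically and $9^{k-1}$ against adaptive online adversaries. An exponential dependence is necessary. Coester and Koutsoupias \cite{CK19} showed that on metrics with $n=2^k$ points, no ratio below $2^k-1=n-1$ can be guaranteed against such adversaries. Against oblivious adversaries, the ratio $O((n\log k)^2\log n)$ is known \cite{BBCS21}, as is a ratio polylogarithmic in $n$, $k$, and the aspect ratio \cite{GKP24}. We are not aware of an earlier deterministic bound that is polynomial in $n$ and $k$. We match the lower bound of \cite{CK19} up to a constant factor.

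\begin{theorem}[$k$-Taxi]\label{thm:taxi}
For every $n$-point metric and every $k$, the $k$-taxi problem has
\begin{enumerate}
\item a memoryless randomized algorithm that is $2(n-1)$-competitive against adaptive online adversaries, and
\item a deterministic $24(n-1)$-competitive algorithm.
\end{enumerate}
Both hold with additive constant $\beta=0$.
\end{theorem}

See Table~\ref{tab:results} for a summary. As usual in competitive analysis, we do not restrict the running time of the algorithms.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Problem} & \textbf{Setting} & \textbf{Previous} & \textbf{This paper} & \textbf{Lower bound}\\
\hline
$k$-server, digraphs & oblivious & $O(n\log^2k)$ & $n-1$ & $\Omega(n)$\\
$k$-server, digraphs & adaptive online & $O(kn)$ & $n-1$ & $\Omega(n)$\\
$k$-server, digraphs & deterministic & $O(kn)$ & $O(n\log n\log\log n)$ & $\Omega(n)$\\
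\hline
$k$-taxi, metrics & adaptive online & $9^{k-1}$ & $2(n-1)$ & $n-1$\\
$k$-taxi, metrics & deterministic & $81^{k-1}$ & $24(n-1)$ & $n-1$\\
\hline
\end{tabular}
\caption{\small Competitive ratios on $n$ points. The previous bounds for digraphs are obtained by symmetrization from \cite{OAI26,KP95}, and those for $k$-taxi are from \cite{CHP26}. The lower bounds for digraphs are Theorem~\ref{thm:lower}. Those for $k$-taxi are from \cite{CK19}, for $n=2^k$.}\label{tab:results}
\end{table}

\section{Technical Ideas}
All our algorithms serve a request in the same way. They start a walk at the requested vertex, and use the first server that the walk meets. They differ only in how the steps are chosen.

\subsection{The Origins: Random Walks and Traversals}
\paragraph*{Random walks \cite{CDRS93}.}
Coppersmith, Doyle, Raghavan, and Snir showed that for symmetric costs there is a random walk of \emph{stretch} $n-1$. That is, following any closed sequence of targets with the walk costs at most $n-1$ times the length of the sequence, in expectation. This gives an $(n-1)$-competitive algorithm for $k=n-1$, where there is a single uncovered point. For general $k$ they obtained ratio $k$ on metrics of effective resistances. The $k$-taxi algorithm of \cite{CK19} for hierarchically separated trees can also be viewed as a random walk from the request.

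\paragraph*{Traversals \cite{BLS92}.}
The deterministic counterpart is a fixed tour that crosses an edge of a minimum spanning tree with frequency inversely proportional to its length. Again the analysis is for a single moving token. Spanning trees with rounded lengths were also used for online transportation \cite{HI25}.

\subsection{From One Token to $k$ Servers}
With many servers, the walks started by different requests interact. We avoid analyzing this interaction. Following Diaconis and Fulton \cite{DF91}, we put at every vertex a stack of instructions, which is shared by all the walks. Such systems obey a \emph{least action principle} \cite{DF91,FLP10,BL16}: a process that pops an instruction only when it is forced to uses the fewest instructions at every vertex.

Our main observation is that the online algorithm is such a process. Suppose that the adversary also had to carry out its moves by popping instructions, from its own copy of the same stacks. Then at every vertex, and at all times, the algorithm has popped no more than the adversary (Lemma~\ref{lem:least}). It is therefore enough to design stacks that let the adversary carry out its moves cheaply. The adversary moves one server at a time to a known destination, so $k$ disappears from the analysis.

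\subsection{Choosing the Stacks}
\paragraph*{Random stacks.}
Here we need a walk of stretch $n-1$ for asymmetric costs. Tetali \cite{Tet99} proved an inequality for hitting times, which bounds the stretch on average over the cycles that the walk itself uses. By Brouwer's theorem, we can choose a walk that uses only the cycles of maximum stretch. For this walk the average is the maximum.

\paragraph*{Deterministic stacks.}
Periodic stacks give a rotor-router walk \cite{PDDK96}; see \cite{ABS22} for another use of such walks in online algorithms. In a general graph they suffer from rounding errors, which the adversary could exploit in every move. We use a \emph{cactus} of directed cycles, each with its own period. In a cactus the rounding errors cancel exactly.

\paragraph*{Paying once over all scales.}
We build the cactus by merging clusters along short cycles, scale by scale, in the spirit of \cite{FGM82}. A direct analysis loses one $\log n$ factor because a cluster can double $\log n$ times, and a second because a cycle can be relevant at $\log n$ scales. Instead, we let each vertex contribute to a merge the logarithm of the factor by which its cluster grows. These contributions telescope over the entire hierarchy. Moreover, a cycle that rarely crosses between clusters has a large budget per crossing, and so the second $\log n$ factor becomes $\log\log n$. Telescoping logarithms of size ratios go back to Seymour \cite{Sey95}. They were applied across all scales by Bartal \cite{Bar98} for undirected graphs, and by Filtser \cite{Fil25} for digraphs.

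\section{Preliminaries}
Logarithms are in base $2$, and $\ln$ is the natural logarithm. We use only that $d$ satisfies the triangle inequality and is positive on distinct points. Let $D=\max_{x,y}d(x,y)$. We write $\one_x$ for the indicator vector of $x\in V$, and $\one$ for the all-ones vector.

A \emph{cycle} is a cyclic sequence of at least two distinct points of $V$. Its \emph{arcs} are the ordered pairs of consecutive points, and they need not be edges of $G$. For a function $g$ on ordered pairs and a cycle $C$, we denote by $g(C)$ the sum of $g$ over the arcs of $C$.

A \emph{configuration} is a vector in $\N^V$ whose entries sum to $k$. The algorithm and the adversary start in the same configuration. We treat $k$-server requests as $k$-taxi requests with $r'_t=r_t$. In round $t$ each player makes paid moves so that it has a server at $r_t$, and then its configuration changes by $\one_{r'_t}-\one_{r_t}$. By the triangle inequality, we may assume that the adversary makes at most $k$ paid moves per round. We write $y\to x$ for a paid move from $y$ to $x\neq y$. As usual, an adaptive adversary has a bound on its number of rounds.

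\begin{observation}\label{obs:close}
Suppose that $g\ge0$ satisfies $g(C)\le\alpha\cdot d(C)$ for every cycle $C$. Then in the $k$-server problem the moves of the adversary satisfy $\sum_{y\to x}g(y,x)\le\alpha\cdot(\ADV+kD)$.
\end{observation}
\begin{proof}
Return each server to its starting point, at an extra cost of at most $D$. Its trajectory is now a closed walk, whose arcs can be partitioned into cycles.
\end{proof}

\section{Algorithm}\label{sec:alg}
\paragraph*{Organization.}
In this section we describe the algorithm for arbitrary stacks, and prove the least action lemma. In Section~\ref{sec:random} we choose random stacks, and in Section~\ref{sec:det} deterministic ones. The lower bound is in Section~\ref{sec:lower}.

\medskip
Each vertex $v$ has a \emph{stack}, which is an infinite sequence $s_v(1),s_v(2),\dots$ of vertices different from $v$. We think of an entry $w$ as an instruction for $v$ to pull a server from $w$. An \emph{odometer} is a vector $u\in\N^V$, recording that the first $u(v)$ entries at $v$ were popped. Its \emph{displacement} and \emph{cost} are
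\[
\nabla u=\sum_{v\in V}\sum_{j=1}^{u(v)}\left(\one_v-\one_{s_v(j)}\right),
\qquad
\cost(u)=\sum_{v\in V}\sum_{j=1}^{u(v)}d(s_v(j),v)~.
\]
We compare odometers coordinate-wise. Note that $u\le u'$ implies $\cost(u)\le\cost(u')$. The algorithm \texttt{Pull} (Algorithm~\ref{alg:pull}) keeps an odometer $u$, which is initially $0$.

\begin{algorithm}[t]
\caption{$\texttt{Pull}(r)$}\label{alg:pull}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\Input{Requested vertex $r$, current configuration $S$, current odometer $u$}
$v\leftarrow r$\;
\While{$S(v)=0$}{
$u(v)\leftarrow u(v)+1$\;
$v\leftarrow s_v(u(v))$\;
}
Move a server from $v$ to $r$\;
\end{algorithm}

Suppose that the loop has visited $r=v_0,v_1,\dots,v_m$. These pops change $\nabla u$ by $\one_r-\one_{v_m}$, and increase $\cost(u)$ by $\sum_{i=1}^md(v_i,v_{i-1})\ge d(v_m,r)$. Let $u_t$ be the odometer after round $t$. Then $\nabla u_t$ is the net effect of all the paid moves of the algorithm, and their total cost is at most $\cost(u_t)$.

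\begin{definition}[Shadow]
A \emph{shadow} of the adversary is a sequence of odometers $0=u^*_0\le u^*_1\le\cdots$ such that $\nabla u^*_t=\sum_{y\to x}(\one_x-\one_y)$, where the sum is over the paid moves of the adversary in rounds $1,\dots,t$.
\end{definition}

\begin{lemma}[Least Action]\label{lem:least}
Suppose that $u^*_0,\dots,u^*_t$ is a shadow for the first $t$ rounds. Then \texttt{Pull} terminates in these rounds, and $u_t\le u^*_t$. In particular, its cost in these rounds is at most $\cost(u^*_t)$.
\end{lemma}
\begin{proof}
The proof is by induction on $t$. At the start of round $t$ we have $u_{t-1}\le u^*_{t-1}\le u^*_t$. Write $r=r_t$. Let $B$ be the initial configuration plus $\sum_{i<t}(\one_{r'_i}-\one_{r_i})$. The configuration of the algorithm at the start of the round is $S=B+\nabla u_{t-1}$. The configuration of the adversary after its paid moves in the round is $A=B+\nabla u^*_t$. Note that $A\ge\one_r$.

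Suppose that the current odometer is $u\le u^*_t$, and that the loop is about to pop at $v$. Then $B+\nabla u=S+\one_r-\one_v$, and $S(v)=0$. Therefore
\[
(B+\nabla u)(v)=\one_r(v)-1<A(v)=(B+\nabla u^*_t)(v)~.
\]
So the entries that are popped in $u^*_t$ but not in $u$ make a positive total contribution to coordinate $v$ of the displacement. Only entries in the stack of $v$ contribute positively to this coordinate. Hence $u(v)<u^*_t(v)$, and the pop preserves $u\le u^*_t$. As $u^*_t$ is finite, the loop terminates.
\end{proof}

\section{Random Stacks}\label{sec:random}
The walk moves in the direction opposite to the servers. Accordingly, let $c(v,w)=d(w,v)$. A \emph{circulation} is a nonnegative function $f$ on ordered pairs of distinct points such that for every $v$,
\[
\deg(v):=\sum_wf(v,w)=\sum_wf(w,v)~.
\]
It is \emph{irreducible} if its support is strongly connected. In this case the \emph{$f$-walk} steps from $v$ to $w$ with probability $f(v,w)/\deg(v)$, and pays $c(v,w)$. Let $e_f(x,y)$ be the expected payment of the $f$-walk from $x$ until it first reaches $y$. We write $\langle f,g\rangle=\sum_{v\ne w}f(v,w)g(v,w)$.

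\subsection{A Walk of Stretch $n-1$}
Let $f$ be irreducible. Define the matrix $L$ by $L_{vv}=\deg(v)$ and $L_{vw}=-f(v,w)$ for $v\neq w$. Its rows and columns sum to zero, and
\[
z^{\top}Lz=\frac12\sum_{v\ne w}f(v,w)(z_v-z_w)^2>0\qquad\text{for every nonconstant }z\in\R^V.
\]
Thus $L$ is invertible on $\one^\perp$. Let $\Gamma$ be the matrix that inverts $L$ on $\one^\perp$ and vanishes on $\one$. With $J=\frac1n\one\one^\top$ we have $\Gamma=(L+J)^{-1}-J$, so $\Gamma$ is continuous in $f$. Set
\[
h_f(x,y)=\Gamma_{yy}-\Gamma_{xy}~.
\]
This is a normalized hitting time. The first claim below is standard, and the second is due to Tetali \cite{Tet99}. We include their proofs.

\begin{claim}\label{clm:occupation}
Let $C$ be a cycle. For each arc $(x,y)$ of $C$, run the $f$-walk from $x$ until it reaches $y$. The expected total number of steps from $v$ to $w$ is $h_f(C)\cdot f(v,w)$. In particular, $h_f(C)\ge0$ and $e_f(C)=h_f(C)\cdot\langle f,c\rangle$.
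\end{claim}
\begin{proof}
Fix an arc $(x,y)$. Let $a(v)$ be the expected number of departures from $v$ in this walk, divided by $\deg(v)$. The expected number of steps from $v$ to $w$ is $a(v)f(v,w)$. Comparing departures with arrivals gives $L^\top a=\one_x-\one_y$. Hence $a$ equals $\Gamma^\top(\one_x-\one_y)$ plus a constant. Since $a(y)=0$,
\[
a(v)=\Gamma_{xv}-\Gamma_{yv}+h_f(x,y)~.
\]
When we sum over the arcs of $C$, the first two terms cancel.
\end{proof}

\begin{claim}[\cite{Tet99}]\label{clm:trace}
$\langle f,h_f\rangle\le n-1$.
\end{claim}
\begin{proof}
As $f$ is a circulation,
\[
\langle f,h_f\rangle=\sum_y\deg(y)\,\Gamma_{yy}-\sum_{x\ne y}f(x,y)\,\Gamma_{xy}=\sum_{x,y}L_{xy}\Gamma_{xy}=\tr(L^\top\Gamma)~.
\]
We may compute the trace on $\one^\perp$. There $L=P+K$, where $P$ is symmetric positive definite and $K$ is skew-symmetric. Let $M=P^{-1/2}KP^{-1/2}$. Then $L^\top\Gamma=(P-K)(P+K)^{-1}$ is similar to $(I-M)(I+M)^{-1}$. Since $M$ is skew-symmetric, this is an orthogonal map on a space of dimension $n-1$. Its trace is thus at most $n-1$.
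\end{proof}

\begin{lemma}\label{lem:stretch}
There is an irreducible circulation $f$ such that $e_f(C)\le(n-1)\cdot c(C)$ for every cycle $C$.
\end{lemma}
\begin{proof}
Let $N$ be the number of cycles, and let $\Sigma$ be the simplex of probability distributions over cycles. Fix $\varepsilon\in(0,\frac12]$. For $\nu\in\Sigma$ define
\[
\mu_C=(1-\varepsilon)\nu_C+\frac\varepsilon N~,\qquad
f_\nu=\sum_C\frac{\mu_C}{c(C)}\cdot\chi_C~,\qquad
\gamma_C(\nu)=\frac{h_{f_\nu}(C)}{c(C)}~,
\]
where $\chi_C$ is the indicator of the arcs of $C$. The circulation $f_\nu$ has full support, and $\langle f_\nu,c\rangle=1$. The functions $\gamma_C$ are continuous, and they are nonnegative by Claim~\ref{clm:occupation}. By Claim~\ref{clm:trace},
\[
(1-\varepsilon)\sum_C\nu_C\gamma_C(\nu)\le\sum_C\mu_C\gamma_C(\nu)=\langle f_\nu,h_{f_\nu}\rangle\le n-1~.
\]

Consider the map sending $\nu$ to the Euclidean projection of $\nu+\gamma(\nu)$ onto $\Sigma$. By Brouwer's theorem it has a fixed point $\nu$. By the optimality condition for the projection, $\sum_C(\nu'_C-\nu_C)\gamma_C(\nu)\le0$ for all $\nu'\in\Sigma$. Taking $\nu'$ to be a point mass, we see that $f^\varepsilon:=f_\nu$ satisfies
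\begin{equation}\label{eq:eps}
h_{f^\varepsilon}(C)\le\frac{n-1}{1-\varepsilon}\cdot c(C)\qquad\text{for every cycle }C.
\end{equation}

It remains to let $\varepsilon\to0$. Since $\langle f^\varepsilon,c\rangle=1$ and $c$ is positive, along some subsequence $f^\varepsilon$ converges to a circulation $f$ with $\langle f,c\rangle=1$. We argue that $f$ is irreducible. Let $\emptyset\ne U\subsetneq V$, and let $C$ be a cycle consisting of one point in $U$ and one point outside $U$. The walks of Claim~\ref{clm:occupation} leave $U$ at least once. Using \eqref{eq:eps},
\[
1\le h_{f^\varepsilon}(C)\sum_{v\in U,\,w\notin U}f^\varepsilon(v,w)\le4(n-1)D\sum_{v\in U,\,w\notin U}f^\varepsilon(v,w)~.
\]
Hence $f$ is positive on some arc leaving $U$, as required. By continuity, \eqref{eq:eps} gives $h_f(C)\le(n-1)c(C)$. Finally, $e_f(C)=h_f(C)$ by Claim~\ref{clm:occupation}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:taxi}(1)}
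Take $f$ from Lemma~\ref{lem:stretch}. Sample all the stack entries independently, with $\Pr[s_v(j)=w]=f(v,w)/\deg(v)$. The algorithm never reads an entry twice, so it can sample the entries as it needs them. That is, it runs a fresh $f$-walk from the request until it meets a server. This is a memoryless algorithm.

Fix an adaptive online adversary, and condition on its private randomness. We construct a shadow as follows. When the adversary moves $y\to x$, start a walk at $x$. At each vertex, pop the first entry not yet used by the shadow and step to it. Stop upon reaching $y$. This changes the displacement by $\one_x-\one_y$, as required.

Expose the stack entries in the order in which the shadow pops them. By Lemma~\ref{lem:least}, every entry that the algorithm read in rounds $1,\dots,t-1$ was exposed in these rounds. Thus the request and the moves of the adversary in round $t$ are determined by the exposed entries. At every step, the position of the next entry to expose is therefore a function of the entries exposed so far, and so this entry has its original distribution. It follows that, conditioned on the past, the walk for the move $y\to x$ is an $f$-walk. It terminates almost surely, and its expected cost is $g(y,x):=e_f(x,y)$. The number of moves is bounded, so Lemma~\ref{lem:least} gives
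\begin{equation}\label{eq:random}
\E[\ALG]\le\E\Big[\sum_{y\to x}g(y,x)\Big]~.
\end{equation}

Applying Lemma~\ref{lem:stretch} to the reversal of a cycle $C$ gives $g(C)\le(n-1)\cdot d(C)$. For the $k$-server problem, \eqref{eq:random} and Observation~\ref{obs:close} imply
\[
\E[\ALG]\le(n-1)\cdot\E[\ADV]+(n-1)kD~.
\]
For the $k$-taxi problem $d$ is symmetric. Using the cycle on the two points $x,y$, we get $g(y,x)\le g(y,x)+g(x,y)\le2(n-1)d(y,x)$. By \eqref{eq:random}, $\E[\ALG]\le2(n-1)\cdot\E[\ADV]$.\qed

\section{Deterministic Stacks}\label{sec:det}
In this section the adversary is an arbitrary offline solution. By scaling, we assume that the minimum distance between distinct points is $1$.

\subsection{Timed Cactus}
\begin{definition}[Timed Cactus]
A \emph{timed cactus} is a family $\cZ$ of cycles, each with a \emph{period} $\tau(Z)>0$, such that the bipartite incidence graph between $V$ and $\cZ$ is a tree. Its \emph{rate} is
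\[
W=\sum_{Z\in\cZ}\frac{d(Z)}{\tau(Z)}~.
\]
For $x,y\in V$, we denote by $\rho(x,y)$ the sum of the periods of the cycles on the path between $x$ and $y$ in the incidence tree.
\end{definition}

Note that $\rho$ is a metric. For $v\in Z$, let $\prev_Z(v)$ and $\nxt_Z(v)$ be the points before and after $v$ on $Z$. For every cycle $Z\in\cZ$ containing $v$, and every integer $j\ge1$, the stack of $v$ has an entry $\prev_Z(v)$ with \emph{timestamp} $j\cdot\tau(Z)$. The stack is sorted by timestamp, with ties broken arbitrarily.

\begin{lemma}\label{lem:cactus}
With these stacks, \texttt{Pull} satisfies $\ALG\le W\cdot\sum_{y\to x}\rho(x,y)$.
\end{lemma}
\begin{proof}
For $p\in\R_{\ge0}^V$, let $u_p$ be the odometer that pops at each $v$ all the entries with timestamp at most $p(v)$. It is monotone in $p$, and
\begin{equation}\label{eq:clockcost}
\cost(u_p)=\sum_{Z\in\cZ}\sum_{v\in Z}\left\lfloor\frac{p(v)}{\tau(Z)}\right\rfloor d(\prev_Z(v),v)\le W\cdot\max_vp(v)~.
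\end{equation}
Call $p$ \emph{aligned} if $p(v)-p(w)$ is an integer multiple of $\tau(Z)$ whenever $v,w\in Z\in\cZ$. Sums of aligned vectors are aligned. For aligned $p$ the rounding cancels:
\begin{equation}\label{eq:linear}
\nabla u_p(v)=\sum_{Z\ni v}\left(\left\lfloor\frac{p(v)}{\tau(Z)}\right\rfloor-\left\lfloor\frac{p(\nxt_Z(v))}{\tau(Z)}\right\rfloor\right)=\sum_{Z\ni v}\frac{p(v)-p(\nxt_Z(v))}{\tau(Z)}~.
\end{equation}
In particular, $\nabla u_p$ is additive over aligned vectors.

We argue that for every $x\ne y$ there is an aligned vector $p_{y,x}$ with entries in $[0,\rho(x,y)]$ and displacement $\one_x-\one_y$. Suppose first that $x$ and $y$ lie on a common cycle $Z$. Let $I$ be the set of points encountered when going along $Z$ from $y$ to $x$, excluding $y$ and including $x$. Delete $Z$ from the incidence tree. Each remaining component contains exactly one point of $Z$. Set $p_{y,x}=\tau(Z)$ on the components of the points of $I$, and $p_{y,x}=0$ elsewhere. This vector is constant on every other cycle. So it is aligned, and only $Z$ contributes to \eqref{eq:linear}. The contribution is $1$ at $x$, $-1$ at $y$, and $0$ elsewhere. For general $x$ and $y$, add up these vectors along the path from $y$ to $x$ in the incidence tree.

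Let $p_t$ be the sum of $p_{y,x}$ over the moves $y\to x$ of the adversary in rounds $1,\dots,t$. Then the odometers $u_{p_t}$ form a shadow, and $\max_vp_t(v)\le\sum_{y\to x}\rho(x,y)$. The lemma follows from Lemma~\ref{lem:least} and \eqref{eq:clockcost}.
\end{proof}

\subsection{From a Hierarchy to a Cactus}
We will construct a finite list of \emph{recorded} cycles $R$, each with an integer \emph{level} $\ell(R)\ge0$, whose union connects $V$. Let $\cP_i$ be the partition of $V$ into the connected components of the recorded cycles of level at most $i$. Its parts are called \emph{clusters}. Thus $\cP_{-1}$ consists of singletons, and $\cP_{i-1}$ refines $\cP_i$. For $x\ne y$, let $\lambda(x,y)\ge0$ be the first level at which $x$ and $y$ belong to the same cluster.

\begin{lemma}\label{lem:hierarchy}
There is a timed cactus with $W\le2\sum_Rd(R)/2^{\ell(R)}$, and $\rho(x,y)\le3\cdot2^{\lambda(x,y)}$ for all $x\ne y$.
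\end{lemma}
\begin{proof}
Each cluster has a representative point, and a singleton represents itself. Consider a cluster $K\in\cP_i\setminus\cP_{i-1}$, where $i\geq0$. It is the union of at least two clusters of $\cP_{i-1}$, called its children. It inherits the representative of one of them. The recorded cycles of level at most $i$ inside $K$ form a connected Eulerian multigraph spanning $K$. Take an Euler tour, and shortcut it to a cycle $Z_K$ through the representatives of the children. By the triangle inequality, $d(Z_K)$ is at most the total length of these recorded cycles. Set $\tau(Z_K)=2^i$.

The cycle $Z_K$ joins the incidence trees of the children, using one point from each. By induction we obtain a timed cactus. A recorded cycle $R$ is counted at most once at each level $i\ge\ell(R)$. It thus contributes at most $\sum_{i\ge\ell(R)}d(R)/2^i=2d(R)/2^{\ell(R)}$ to the rate.

By induction, the $\rho$-distance from a point to the representative of its cluster in $\cP_{i-1}$ is at most $2^0+\dots+2^{i-1}=2^i-1$. For $i=\lambda(x,y)$, we conclude that $\rho(x,y)\le2(2^i-1)+2^i$.
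\end{proof}

\subsection{Proof of Theorem~\ref{thm:taxi}(2)}
Here $d$ is symmetric. Start from singleton clusters, and go over the levels $i=0,1,\dots$. As long as there are points $x,y$ in different clusters with $d(x,y)\le2^i$, record the cycle on $x,y$ with level $i$, and merge their clusters.

We record $n-1$ cycles, each with $d(R)/2^{\ell(R)}\le2$. Also $\lambda(x,y)\le\lceil\log d(x,y)\rceil$. By Lemma~\ref{lem:hierarchy} there is a timed cactus with $W\le4(n-1)$ and $\rho\le6d$. By Lemma~\ref{lem:cactus}, $\ALG\le24(n-1)\cdot\ADV$.\qed

\subsection{Proof of Theorem~\ref{thm:det}}
In a digraph we cannot ask for $\rho$ to be small on each pair. By Observation~\ref{obs:close}, it is enough that it is small on each cycle. For positive numbers $s_1,\dots,s_b$ with sum $s$, define
\[
\Ent(s_1,\dots,s_b)=\sum_{j=1}^bs_j\log\frac s{s_j}~.
\]
Its partial derivative with respect to $s_j$ is $\log(s/s_j)\ge0$, so it is monotone in each argument.

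\paragraph*{Construction.}
Start from singleton clusters, and go over the levels $i=0,1,\dots$. At level $i$, look for a cycle $R$ that meets $b\ge2$ current clusters, of sizes $s_1,\dots,s_b$, such that
\begin{equation}\label{eq:merge}
d(R)\le2^i\cdot\Ent(s_1,\dots,s_b)~.
\end{equation}
If there is one, record it with level $i$, merge these $b$ clusters, and repeat. Otherwise go to the next level. Once $2^i\ge D$, every cycle on two points from different clusters satisfies \eqref{eq:merge}, as $\Ent(1,1)=2$. Hence the process ends with a single cluster. Let $(\cZ,\tau)$ be the timed cactus given by Lemma~\ref{lem:hierarchy}.

\begin{claim}\label{clm:rate}
$W\le2n\log n$.
\end{claim}
\begin{proof}
The value of $\Ent$ in a merge is the sum, over all points, of the logarithm of the factor by which the cluster of the point grows. Over the entire process, the cluster of each point grows from size $1$ to size $n$. So the values of $\Ent$ over all merges add up to $n\log n$. By \eqref{eq:merge}, $\sum_Rd(R)/2^{\ell(R)}\le n\log n$.
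\end{proof}

Fix a cycle $C$ with $m$ points. Let $q_i$ be the number of arcs of $C$ whose endpoints lie in different clusters of $\cP_i$. Either $q_i=0$, or $2\le q_i\le m$.

\begin{claim}\label{clm:onelevel}
If $i\ge0$ and $q_i>0$, then $2^iq_i\cdot\log\frac{2m}{q_i}\le2d(C)$.
\end{claim}
\begin{proof}
Let $m_1\ge\dots\ge m_b$ be the numbers of points of $C$ in the clusters of $\cP_i$ that it meets. At the end of level $i$, the cycle $C$ violates \eqref{eq:merge}. By monotonicity, $d(C)>2^i\cdot\Ent(m_1,\dots,m_b)$. Let $H$ be the binary entropy function. We argue that
\begin{equation}\label{eq:entropy}
\Ent(m_1,\dots,m_b)\ge m\cdot H\Big(\frac{q_i}{2m}\Big)~.
\end{equation}
If $m_1\le\frac m2$, then the left side is at least $m$, and \eqref{eq:entropy} holds. Otherwise, let $m'=m-m_1<\frac m2$. Since $m_j\le m'$ for $j\ge2$, the left side is at least $m\cdot H(m'/m)$. Each of the $q_i$ crossing arcs has an endpoint outside the first cluster, and each point is an endpoint of two arcs. Hence $q_i\le2m'$. As $H$ is increasing on $[0,\frac12]$, \eqref{eq:entropy} holds in this case as well.

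The right side of \eqref{eq:entropy} is at least $\frac{q_i}2\log\frac{2m}{q_i}$, and the claim follows.
\end{proof}

\begin{claim}\label{clm:alllevels}
$\rho(C)\le(27+24\ln\log n)\cdot d(C)$.
\end{claim}
\begin{proof}
For an arc $(x,y)$ we have $2^{\lambda(x,y)}=1+\sum_{i=0}^{\lambda(x,y)-1}2^i$. The levels in this sum are exactly the levels $i\ge0$ that separate $x$ from $y$. By Lemma~\ref{lem:hierarchy},
\[
\rho(C)\le3\Big(m+\sum_{i\ge0}2^iq_i\Big)~.
\]
Note that $m\le d(C)$. Group the levels with $q_i>0$ according to $j=\lfloor\log\frac{2m}{q_i}\rfloor$, so that $1\le j\le\log n$. Consider the group with index $j$, and let $i^*$ be its highest level. Every level $i$ in the group has $q_i\le2q_{i^*}$. Using Claim~\ref{clm:onelevel}, the group contributes at most
\[
2q_{i^*}\sum_{i=0}^{i^*}2^i\le4\cdot2^{i^*}q_{i^*}\le\frac{8\,d(C)}j~.
\]
Summing over $j$ gives $\sum_i2^iq_i\le8(1+\ln\log n)\cdot d(C)$.
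\end{proof}

Combining Lemma~\ref{lem:cactus}, Claims~\ref{clm:rate} and~\ref{clm:alllevels}, and Observation~\ref{obs:close}, we conclude that
\[
\ALG\le2n\log n\cdot(27+24\ln\log n)\cdot(\ADV+kD)~.\tag*{\qed}
\]

\section{Lower Bound}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}. Let $\varepsilon=\frac1{12n}$. There are $m$ \emph{layers} $\{a_t,b_t\}$ for $t=1,\dots,m$, where $m$ is chosen below. The points of layer $t$ have \emph{height} $t$, and all other points have height $0$. For $x\ne y$, set $d(x,y)=\varepsilon$ if $y$ is higher than $x$, and $d(x,y)=1$ otherwise. The triangle inequality holds, as a path that does not gain height must have a step that does not gain height.

To \emph{force} a set $Y$ of at most $k$ points, we request all its points in $1/\varepsilon$ consecutive passes. A pass that contains a move costs at least $\varepsilon$. So either the algorithm pays at least $1$, or at some moment it covers all of $Y$.

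\paragraph*{A trial.}
Let $X$ be a set of $k$ points containing layer $t$, and let $y\notin X$ be a point in layer $t+1$. Sample $z\in\{a_t,b_t\}$ uniformly. The \emph{trial} $(X,y)$ forces the following three sets, in this order:
\[
X~,\qquad(X\setminus\{a_t,b_t\})\cup\{y\}~,\qquad(X\setminus\{z\})\cup\{y\}~.
\]
An offline solution that starts at $X$ serves the trial with the single move $z\to y$, of cost $\varepsilon$.

\begin{claim}\label{clm:trial}
Every online algorithm, from every configuration, pays at least $\frac12$ in expectation during a trial.
\end{claim}
\begin{proof}
Fix the randomness of the algorithm, and suppose that it pays less than $1$ for both values of $z$. Then all its moves gain height, and it covers the three sets at some moments $\theta_1<\theta_2<\theta_3$. Its behavior on the first two sets does not depend on $z$, so we can use the same $\theta_1,\theta_2$ for both values.

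The total height of the servers at $\theta_3$ exceeds that at $\theta_1$ by exactly $1$. Hence exactly one move is made between these moments, and it must be $z\to y$. As $y$ is covered at $\theta_2$ but not at $\theta_1$, this move is made by $\theta_2$. It thus does not depend on $z$, a contradiction.
\end{proof}

We repeat a \emph{phase} of $m-1$ trials, which starts and ends in the same offline configuration. All the random choices are made in advance, so the adversary is oblivious. By Claim~\ref{clm:trial}, the algorithm pays at least $\frac{m-1}2$ per phase in expectation. We use one of two constructions.

\paragraph*{Few servers.}
Let $m=\lfloor\frac{n-k}2\rfloor+1$, and let $F$ be a set of $k-2$ points of height $0$. For $t=1,\dots,m-1$, run the trial $(F\cup\{a_t,b_t\},a_{t+1})$. After each trial, the offline solution moves its remaining server in layer $t$ to $b_{t+1}$. At the end of the phase it returns two servers to layer $1$. It pays at most $2+2m\varepsilon\le2\cdot\frac{13}{12}$ per phase. The competitive ratio is thus at least
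\[
\frac{12}{13}\cdot\frac{m-1}4\ge\frac{12}{13}\cdot\frac{n-k-1}8~.
\]

\paragraph*{Many servers.}
Let $m=\lfloor\frac{k+1}2\rfloor$, and let $U$ be a set of $k+1$ points containing all the layers. Start with $y=a_m$. For $t=m-1,\dots,1$, run the trial $(U\setminus\{y\},y)$, and then replace $y$ by the sampled point $z$ of layer $t$. At the end of the phase, the offline solution moves the server at $a_m$ to the uncovered point of $U$. It pays at most $1+m\varepsilon\le\frac{13}{12}$ per phase. The competitive ratio is thus at least
\[
\frac{12}{13}\cdot\frac{m-1}2\ge\frac{12}{13}\cdot\frac{k-2}4~.
\]

The larger of the two bounds is at least their average with weights $\frac23$ and $\frac13$, which equals $\frac{n-3}{13}$. Theorem~\ref{thm:lower} follows.\qed

\section{Conclusion and Open Problems}
We showed that the randomized competitive ratio of $k$-server on $n$-vertex digraphs is $\Theta(n)$ for every $2\le k\le n-1$. We also showed that the deterministic ratio of $k$-taxi on $n$-point metrics, in the worst case over $k$, is $\Theta(n)$. Some questions remain.
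\begin{enumerate}
\item Deterministic $k$-server on digraphs. Our bounds here are not tight: the ratio lies between $\Omega(n)$ and $O(n\cdot\min\{k,\log n\log\log n\})$. Is it $O(n)$ for all $k$? By Lemma~\ref{lem:least}, it would be enough to find better stacks.
\item Exact constants. Is the ratio against adaptive online adversaries equal to $n-1$ for every $k\ge2$? For $k$-taxi, where between $n-1$ and $2(n-1)$ does the worst-case ratio lie?
\item Efficiency. The walk of Lemma~\ref{lem:stretch} comes from a fixed point, and rule \eqref{eq:merge} searches over all cycles. Can stacks with the same guarantees be found in polynomial time?
\end{enumerate}

{\small
\begin{thebibliography}{BBKTW94}
\bibitem[ABS+22]{ABS22} C. Avin, M. Bienkowski, I. Salem, R. Sama, S. Schmid, and P. Schmidt. Deterministic self-adjusting tree networks using rotor walks. arXiv:2204.10754, 2022.
\bibitem[Bar98]{Bar98} Y. Bartal. On approximating arbitrary metrics by tree metrics. In \emph{STOC}, 1998.
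\bibitem[BBCS21]{BBCS21} S. Bubeck, N. Buchbinder, C. Coester, and M. Sellke. Metrical service systems with transformations. In \emph{ITCS}, 2021. arXiv:2009.08266.
\bibitem[BBKTW94]{BBKTW94} S. Ben-David, A. Borodin, R. Karp, G. Tardos, and A. Wigderson. On the power of randomization in on-line algorithms. \emph{Algorithmica}, 11, 1994.
\bibitem[BCR23]{BCR23} S. Bubeck, C. Coester, and Y. Rabani. The randomized $k$-server conjecture is false! In \emph{STOC}, 2023.
\bibitem[BL16]{BL16} B. Bond and L. Levine. Abelian networks I. Foundations and examples. \emph{SIAM J. Discrete Math.}, 30, 2016.
\bibitem[BLS92]{BLS92} A. Borodin, N. Linial, and M. Saks. An optimal on-line algorithm for metrical task system. \emph{J. ACM}, 39, 1992.
\bibitem[CDRS93]{CDRS93} D. Coppersmith, P. Doyle, P. Raghavan, and M. Snir. Random walks on weighted graphs and applications to on-line algorithms. \emph{J. ACM}, 40, 1993.
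\bibitem[CHP26]{CHP26} C. Coester, Y. Huang, and T.-Y. Poon. The online $k$-taxi problem is competitive on all metrics. arXiv:2611.06684, 2026.
\bibitem[CK19]{CK19} C. Coester and E. Koutsoupias. The online $k$-taxi problem. In \emph{STOC}, 2019. arXiv:1807.06645.
\bibitem[CKPV91]{CKPV91} M. Chrobak, H. Karloff, T. Payne, and S. Vishwanathan. New results on server problems. \emph{SIAM J. Discrete Math.}, 4, 1991.
\bibitem[DF91]{DF91} P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino}, 49, 1991.
\bibitem[FGM82]{FGM82} A. Frieze, G. Galbiati, and F. Maffioli. On the worst-case performance of some algorithms for the asymmetric traveling salesman problem. \emph{Networks}, 12, 1982.
\bibitem[Fil25]{Fil25} A. Filtser. Stochastic embedding of digraphs into DAGs. arXiv:2509.23458, 2025.
\bibitem[FLP10]{FLP10} A. Fey, L. Levine, and Y. Peres. Growth rates and explosions in sandpiles. \emph{J. Stat. Phys.}, 138, 2010.
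\bibitem[FRR90]{FRR90} A. Fiat, Y. Rabani, and Y. Ravid. Competitive $k$-server algorithms. In \emph{FOCS}, 1990.
\bibitem[GKP24]{GKP24} A. Gupta, A. Kumar, and D. Panigrahi. Poly-logarithmic competitiveness for the $k$-taxi problem. In \emph{SODA}, 2024.
\bibitem[HI25]{HI25} T. Harada and T. Itoh. A nearly optimal deterministic algorithm for online transportation problem. In \emph{ICALP}, 2025.
\bibitem[KP95]{KP95} E. Koutsoupias and C. Papadimitriou. On the $k$-server conjecture. \emph{J. ACM}, 42, 1995.
\bibitem[MMS90]{MMS90} M. Manasse, L. McGeoch, and D. Sleator. Competitive algorithms for server problems. \emph{J. Algorithms}, 11, 1990.
\bibitem[OAI26]{OAI26} OpenAI. Squared-logarithmic randomized $k$-server on arbitrary metrics. Preprint, github.com/openai/math, September 2026.
\bibitem[PDDK96]{PDDK96} V. Priezzhev, D. Dhar, A. Dhar, and S. Krishnamurthy. Eulerian walkers as a model of self-organized criticality. \emph{Phys. Rev. Lett.}, 77, 1996.
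\bibitem[RS94]{RS94} P. Raghavan and M. Snir. Memory versus randomization in on-line algorithms. \emph{IBM J. Res. Dev.}, 38, 1994.
\bibitem[Sey95]{Sey95} P. Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 15, 1995.
\bibitem[Tet99]{Tet99} P. Tetali. Design of on-line algorithms using hitting times. \emph{SIAM J. Comput.}, 28, 1999.
\end{thebibliography}}

\end{document}
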